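\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tors}{{\rm Tors}}
\newcommand{\conv}{{\rm conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Fundamental Groups and Brauer Groups]{Fundamental Groups and Brauer Groups of\\ Toric Calabi-Yau Hypersurfaces in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 4$ we classify the $d$-dimensional reflexive polytopes whose Calabi-Yau hypersurface has a non-simply connected desingularization. The fundamental group then has prime order, and a prime $p$ occurs exactly when $d$ is even and divisible by $p-1$. The smooth examples correspond to decorated rooted forests. We also show that smooth Batyrev Calabi-Yau hypersurfaces of dimension at least $4$ have trivial Brauer group. The case $d=4$ gives a computer-free proof of the theorem of Batyrev and Kreuzer on the 32 families of $3$-folds with torsion.
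\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ and $N$ be dual lattices of rank $d\geq4$. Let $\Delta\subset M_\R$ be a reflexive polytope with dual $\Delta^*=\{z\in N_\R:\la\Delta,z\ra\geq-1\}$, and let $W$ be a nondegenerate affine hypersurface with Newton polytope $\Delta$. All smooth projective models of $W$ have the same fundamental group $\pi_1(\Delta)$ and the same Brauer group $B(\Delta)$. These groups determine the torsion in $H^2$ and $H^3$.

We call $\Delta$ {\em resolvable} if $\partial\Delta^*$ has a lattice triangulation which defines a projective fan and is unimodular on the faces of $\Delta^*$ of codimension $2$. The closure $X$ of $W$ in the associated toric variety is then a smooth Calabi-Yau $(d-1)$-fold. For $d=4$ every reflexive polytope is resolvable \cite{B}.

Batyrev and Kreuzer \cite{BK} expressed $\pi_1(\Delta)$ and $B(\Delta)$ through lattices. They evaluated their formulas by computer on the 473 800 776 reflexive $4$-polytopes of \cite{KS}. They found 16 polytopes with $\pi_1\neq0$ (see also \cite{KKRS}) and 16 others with $B\neq0$. The two lists are dual to each other, and the groups have order $2$, $3$ or $5$. Later work treats the integral topology of these $3$-folds \cite{DM}, torsion for a complete intersection \cite{BKOS}, and mirror symmetry for integral tropical homology \cite{MR}. We know of no analogue of the two lists for any $d\geq5$, where reflexive polytopes have not been classified.

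The purpose of this paper is to determine both lists in every dimension. We prove the following (Theorems \ref{main-pi}, \ref{br-prime} and \ref{br-zero}).

\begin{itemize}
\item For every reflexive $\Delta$, each of the groups $\pi_1(\Delta)$ and $B(\Delta)$ is trivial or of prime order.
\item A prime $p$ occurs as $|\pi_1(\Delta)|$ in dimension $d$ if and only if
\[ 2\mid d\quad\text{and}\quad (p-1)\mid d. \]
All such polytopes are described explicitly. The resolvable ones correspond bijectively to classes of decorated rooted forests with $d/(p-1)$ nodes.
\item If $\Delta$ is resolvable and $d\geq5$, then $B(\Delta)=0$.
\end{itemize}

So the 16 families with non-trivial Brauer group in \cite{BK} are the only smooth ones in any dimension. The other list of 16 arises as the count of forests $13+2+1$, and its analogue for $5$-folds has $117$ members. No classification of polytopes and no computer calculation is used. The main idea is that an extremal ray of the ambient toric variety gives disjoint $p$-adic balls, and reflexivity forces them to fill $\Z_p$.

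The vanishing theorem is sharp in two respects. It fails without resolvability (Remark \ref{parabola}). It also does not extend from $H^3$ to $H^4$: in Section \ref{low} we give a formula for all the torsion of the $4$-folds, and an example in which it is non-zero. We do not classify the non-resolvable polytopes with $B\neq0$, and for $d\geq6$ we do not determine the torsion in the remaining degrees.

\section{The face lattices of reflexive polytopes}

We begin with the formulas of \cite{BK}. For a face $\theta\subset\Delta$ let $N_\theta\subset N$ consist of the vectors which are constant on $\theta$, and let $M_\theta=N_\theta^\perp\subset M$. For $1\leq k\leq d-1$ put
\[ N^{(k)}=\sum_{\dim\theta=k}N_\theta,\qquad C_k(\Delta)=\Lambda^k(N/N^{(k)}). \]

\begin{theorem}[{\cite[Theorems 1.6 and 3.8]{BK}}]
For $d\geq4$ one has $\pi_1(\Delta)\cong C_1(\Delta)$ and $B(\Delta)\cong{\rm Hom}(C_2(\Delta),\Q/\Z)$.
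\end{theorem}

The lattice $N^{(k)}$ contains the vertices of $\Delta^*$, so $N/N^{(k)}$ is a finite quotient of $N/N_\theta\cong\Z^k$. Hence $C_k(\Delta)$ is finite cyclic, and
\begin{equation}\label{crit}
n\text{ divides }|C_k(\Delta)|\iff N_\theta+nN\text{ is the same for all $k$-faces }\theta.
\end{equation}

The next lemma is needed only in Section \ref{low}. It may be compared with the isomorphisms of \cite{MR}, which assume unimodular triangulations.

\begin{lemma}\label{dual}
For $1\leq k\leq d-2$ one has $C_k(\Delta)\cong C_{d-1-k}(\Delta^*)$.
\end{lemma}

\begin{proof}
Suppose that $N_\theta+nN=N'$ for all $k$-faces $\theta$. Each edge lies in a $k$-face, so its two ends define the same homomorphism $N'\to\Z/n$. Thus all vertices define the same one. Let $N''$ be its kernel.

The dual face $\theta^*$ has dimension $d-1-k$. Its direction lattice is $T=N_\theta\cap v^\perp$, where $v$ is a vertex of $\theta$. We have $N_\theta=T\oplus\Z e$ for a vertex $e$ of $\theta^*$, and therefore $T+nN=N''$. So $T^\perp+nM$ does not depend on $\theta$. Now use (\ref{crit}) and symmetry.
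\end{proof}

In the rest of this section $d\geq1$ is arbitrary. An {\em adapted fan} is a projective simplicial refinement $\Sigma$ of the normal fan of $\Delta$ whose rays are spanned by lattice points of $\partial\Delta^*$. These points are its {\em generators}. It is {\em fine} if every lattice point of $\partial\Delta^*$ is a generator. Pulling triangulations give a fine adapted fan, and also an adapted fan generated by the vertices of $\Delta^*$. For a maximal cone $\sigma$ let $v_\sigma$ be the vertex of $\Delta$ which equals $-1$ on the generators of $\sigma$.

We use Reid's description of extremal rays (\cite[\S2]{R}, see also \cite[\S15.4]{CLS}). Curve classes of the toric variety are identified with linear relations among the generators. Each extremal ray of the Mori cone is spanned by a relation
\begin{equation}\label{reid}
\sum_{i\in I}b_ie_i-\sum_{j\in J}c_je_j=0,\qquad b_i,c_j>0,\quad I\cap J=\emptyset,\quad |I|\geq2,
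\end{equation}
with the following property. Each set $(I\setminus\{i\})\cup J$, $i\in I$, spans a cone of $\Sigma$. If $\tau\supset J$ is disjoint from $I$, and $(I\setminus\{i\})\cup\tau$ spans a maximal cone $\sigma_{\tau,i}$ for one $i\in I$, then it does so for all $i\in I$. Below $\tau$ runs over these sets, and $v_{\tau,i}$ is the vertex belonging to $\sigma_{\tau,i}$.

The anticanonical class is nef and non-zero. So we can choose (\ref{reid}) with $\sum b_i-\sum c_j=1$, and we always fix such a choice. Put $m_i=1/b_i$.

\begin{lemma}\label{ray}
The $m_i$ are integers with $\sum 1/m_i\geq1$. For each $\tau$ the $v_{\tau,i}$ are the vertices of a simplex which is a face of $\Delta$, and
\begin{equation}\label{pair}
\la v_{\tau,i},e_j\ra=m_i\delta_{ij}-1\qquad(i,j\in I).
\end{equation}
Suppose that $\sum1/m_i=1$, that is, $J=\emptyset$. Let $V$ be the span of the $e_i$, $i\in I$.
\begin{enumerate}
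\item[(a)] The $\sigma_{\tau,i}$ are all the maximal cones of $\Sigma$. The images of the sets $\tau$ span the maximal cones of a projective simplicial fan $\bar\Sigma$ in $N_\R/V$.
\item[(b)] The vertices of $\bar\Delta=\Delta\cap V^\perp$ are the points $w_\tau=\sum_iv_{\tau,i}/m_i$. The fan $\bar\Sigma$ refines the normal fan of $\bar\Delta$, and the generators outside $I$ map to $\partial\bar\Delta^*$.
\item[(c)] Every edge of $\Delta$ is either {\em vertical}, of the form $[v_{\tau,i},v_{\tau,j}]$, or {\em horizontal}, of the form $[v_{\tau,i},v_{\tau',i}]$ with $\tau,\tau'$ adjacent in $\bar\Sigma$. The directions of the horizontal edges are exactly those of the edges of $\bar\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pairing (\ref{reid}) with $v_{\tau,i}$ gives (\ref{pair}). The face of $\Delta$ on which all generators in $\tau$ equal $-1$ has dimension at most $|I|-1$, and it contains the $v_{\tau,i}$. Their barycentric coordinates are $(\la\cdot,e_i\ra+1)/m_i$, which are non-negative on $\Delta$. So this face is their convex hull.

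In (a), $\bar\Sigma$ is the fan of the orbit closure of the cone spanned by $I\setminus\{i\}$. Since it is complete, the $\sigma_{\tau,i}$ cover $N_\R$. For (b), note that $\bar\Delta^*$ is the projection of $\Delta^*$, and that $w_\tau\in\Delta$ vanishes on $V$ and equals $-1$ on $\tau$.

The first claim of (c) follows from (a). For adjacent $\tau,\tau'$ the differences $v_{\tau,i}-v_{\tau',i}$ lie on the line orthogonal to $V$ and $\tau\cap\tau'$. They are non-negative on the generator in $\tau'\setminus\tau$. Hence they are non-negative multiples of one vector, and $w_\tau-w_{\tau'}$ is their weighted average.
\end{proof}

\section{The fundamental group of Calabi-Yau hypersurfaces}

For the induction we need a class slightly larger than that of reflexive polytopes. A {\em marked polytope of order $n>1$} is a triple $(\Delta,N,N')$ with $\dim\Delta\geq1$, $N'\subset N$ and $N/N'\cong\Z/n$, such that:
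\begin{enumerate}
\item[(M1)] $\Delta$ and $\Delta^*$ are reflexive with respect to the lattice $N'$ and its dual;
\item[(M2)] differences of vertices of $\Delta$ lie in $M={\rm Hom}(N,\Z)$;
\item[(M3)] $N_E\subset N'$ for every edge $E$ of $\Delta$.
\end{enumerate}
A reflexive polytope with $\pi_1(\Delta)\neq0$ is marked by $N'=N^{(1)}$. Adapted fans of marked polytopes are taken with respect to $N'$.

By an {\em edge vector} we mean a primitive $u\in M$ parallel to an edge. By (M3), each edge vector satisfies
\begin{equation}\label{edge}
N'=\{z\in N:\la u,z\ra\in n\Z\}.
\end{equation}
Fix an adapted fan, a vertex $v_0$ of $\Delta$, and a vector $y\in N$ generating $N/N'$. Put
\[ a_{\tau,i}=\la v_{\tau,i}-v_0,y\ra\in\Z. \]
We write $|\cdot|_p$ for the $p$-adic absolute value.

\begin{theorem}\label{cover}
The order of a marked polytope is a prime $p$. The $m_i$ are powers of $p$ with $\sum1/m_i=1$, and for each $\tau$
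\begin{equation}\label{part}
\Z_p=\bigsqcup_{i\in I}\,(a_{\tau,i}+m_i\Z_p).
\end{equation}
Let $\bar N,\bar N'$ be the images of $N,N'$ in $N_\R/V$. If $\bar\Delta$ is not a point, then $(\bar\Delta,\bar N,\bar N')$ is marked of order $p$, with adapted fan $\bar\Sigma$.
\end{theorem}

\begin{proof}
Let $p$ be a prime dividing $n$. For $i\neq j$ write $v_{\tau,i}-v_{\tau,j}=\ell u$ with an edge vector $u$ and an integer $\ell=\ell_{\tau,ij}>0$. We pair this vector with $e_i$ and with $y$. By (\ref{pair}) and (\ref{edge}),
\begin{equation}\label{len}
n\ell\mid m_i,\qquad |a_{\tau,i}-a_{\tau,j}|_p=|\ell|_p.
\end{equation}
Likewise $n\ell\mid m_j$. So the balls $a_{\tau,i}+(pm_i/n)\Z_p$ are pairwise disjoint in $\Z_p$. Adding their measures, we get
\[ 1\geq\sum_i\Big|\frac{pm_i}{n}\Big|_p\geq\frac np\sum_i\frac1{m_i}\geq\frac np\geq1. \]
All these inequalities must be equalities. This proves the assertions up to (\ref{part}).

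Next we recall the classical identity for exact coverings by residue classes (cf.\ \cite{F}). Let $m=\max m_i$, and let $0\leq r_i<m_i$ be the residue of $a_{\tau,i}$ modulo $m_i$. Summing $0,\ldots,m-1$ class by class gives
\[ \frac{m(m-1)}2=\sum_i\frac m{m_i}\Big(r_i+\frac{m-m_i}2\Big). \]
Thus $\sum r_i/m_i=(|I|-1)/2$, and
\[ \la w_\tau-v_0,y\ra\equiv\frac{|I|-1}2\pmod\Z\qquad\text{for all }\tau\text{ and all }y\in N\setminus N'. \]
These vectors $y$ generate $N$, and every element of $N'$ is a difference of two of them. Hence the $w_\tau$ are integral on $N'$, and their differences are integral on $N$. This gives (M1) and (M2) for $\bar\Delta$.

If $\bar\Delta$ is not a point, then $\Delta$ has a horizontal edge $E$, and $N\cap V\subset N_E\subset N'$. So $\bar N/\bar N'\cong\Z/p$. Finally (M3) follows from \ref{ray}(c).
\end{proof}

We shall need to know that the partitions (\ref{part}) have the same shape for all $\tau$. This rests on the following lemma.

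\begin{lemma}\label{const}
Let $\Sigma$ be an adapted fan of a marked polytope. Let $\psi$ be a function on $N_\R$ which agrees on each maximal cone $\sigma$ with a rational linear function $\psi_\sigma$, and let $\alpha\in\Q$. Assume that
\[ |\alpha+\psi_\sigma(y)|_p>|\psi_\sigma(e)-\psi(e)|_p \]
for all $\sigma$ and all generators $e$ of $\Sigma$. Then $|\alpha+\psi_\sigma(y)|_p$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
We use induction on the dimension. Put $\rho=-\sum_I\psi(e_i)/m_i$. The relation $\sum e_i/m_i=0$ gives
\[ \psi_{\tau,i}(e_i)-\psi(e_i)=\rho m_i. \]
So the linear function $\psi'_\tau=\psi_{\tau,i}-\rho v_{\tau,i}$ takes the value $\psi(e)+\rho$ at every generator $e$ in $I\cup\tau$. In particular it does not depend on $i$. We have
\[ \alpha+\psi_{\tau,i}(y)=\beta_\tau+\rho a_{\tau,i},\qquad\text{where }\beta_\tau=\alpha+\rho\la v_0,y\ra+\psi'_\tau(y). \]

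We claim that $|\beta_\tau|_p>|\rho|_p$. For $\rho=0$ this follows from the hypothesis. If $\rho\neq0$ and the claim fails, then $-\beta_\tau/\rho$ lies in one of the balls (\ref{part}). For that $i$ we get $|\beta_\tau+\rho a_{\tau,i}|_p\leq|\rho m_i|_p$, contrary to the hypothesis for $e=e_i$.

Therefore $|\alpha+\psi_{\tau,i}(y)|_p=|\beta_\tau|_p$, and we are done if $\bar\Delta$ is a point. Otherwise fix $\tau_0$. The functions $\psi'_\tau-\psi'_{\tau_0}$ vanish on $V$ and glue to a function $\bar\psi$ on $\bar\Sigma$. For a generator $e$ outside $I$, the number
\[ \bar\psi_\tau(\bar e)-\bar\psi(\bar e)=\psi_{\tau,i}(e)-\psi(e)-\rho(\la v_{\tau,i},e\ra+1) \]
has absolute value less than $|\beta_\tau|_p=|\beta_{\tau_0}+\bar\psi_\tau(\bar y)|_p$. The induction hypothesis applies to $\bar\psi$ and $\beta_{\tau_0}$.
\end{proof}

\begin{coro}\label{shape}
The lengths $\ell_{\tau,ij}$ of the vertical edges are powers of $p$ and do not depend on $\tau$.
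\end{coro}

\begin{proof}
They divide $m_i$ by (\ref{len}). We may assume that $\bar\Delta$ is not a point. The functions $\phi_\tau=v_{\tau,i}-v_{\tau,j}$ agree on $V$, and $\phi_\tau$ vanishes on $\tau$. By (\ref{edge}),
\[ |\phi_\tau(y)|_p=|\ell_{\tau,ij}|_p>|\phi_\tau(e)|_p \]
for every generator $e$. Apply \ref{const} on $\bar\Sigma$ to the functions $\phi_\tau-\phi_{\tau_0}$, with $\alpha=\phi_{\tau_0}(y)$.
\end{proof}

\section{The list of non-simply connected Calabi-Yau hypersurfaces}

Let $p$ be a prime. Take symbols $e_{s,x}$ with $1\leq s\leq r$ and $x\in\{0,\ldots,p-1\}$. Those with a given $s$ form the $s$-th {\em block}. A {\em $p$-forest} $F$ with $r$ nodes is a choice of elements
\[ f_s\in\{0\}\cup\{e_{t,x}:t<s\},\qquad s=1,\ldots,r. \]
One may think of each node $s$ as having $p$ slots. It is a root if $f_s=0$, and it is attached to the slot $x$ of the node $t$ if $f_s=e_{t,x}$. Two forests are {\em equivalent} if they are identified by a relabelling
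\[ e_{s,x}\mapsto e_{\pi(s),\,cx+b_s},\qquad \pi\in S_r,\quad c\in\F_p^*,\quad b_s\in\F_p. \]

Let $N'_F$ be the abelian group generated by the $e_{s,x}$ with the relations
\begin{equation}\label{rel}
e_{s,0}+e_{s,1}+\cdots+e_{s,p-1}=pf_s\qquad(s=1,\ldots,r).
\end{equation}
Omitting any one element $e_{s,x_s}$ from each block leaves a basis. So $N'_F$ is a lattice of rank $d=r(p-1)$. These bases span the maximal cones of a projective fan $\Sigma_F$, the fan of an iterated $\PP^{p-1}$-bundle. We put
\[ g=\frac1p\sum_{s,x}x\,e_{s,x},\qquad N_F=N'_F+\Z g,\qquad \Delta_F^*=\conv\{e_{s,x}\}, \]
and let $\Delta_F$ be the dual of $\Delta_F^*$. For integers $c_{s,x}$, the relations (\ref{rel}) show that
\begin{equation}\label{code}
\sum c_{s,x}e_{s,x}\in pN_F\iff c_{s,x}\equiv cx+b_s\pmod p\ \text{ for some }c,b_1,\ldots,b_r.
\end{equation}
The sum lies in $pN'_F$ exactly when moreover $c\equiv0$.

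\begin{lemma}\label{forest}
The polytope $\Delta_F^*$ is reflexive with respect to $N'_F$, and $\la v,g\ra\in d/2+\Z$ for all vertices $v$ of $\Delta_F$. Suppose that $d\geq4$ is even. Then $\Delta_F$ is reflexive and resolvable with respect to $N_F$, one has $N_F^{(1)}\subset N'_F$, and $\Delta_F^*\cap N_F=\{0\}\cup\{e_{s,x}\}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the maximal cone omitting the $e_{s,x_s}$. Let $v$ be the linear function equal to $-1$ on its generators, and put $h=v+1$. By (\ref{rel}), $h(e_{s,x_s})=p\,h(f_s)$. By induction on $s$, all values $h(e_{s,x})$ are non-negative multiples of $p$. Hence these $v$ are the vertices of $\Delta_F$, and $\Sigma_F$ refines its normal fan. Also $\la v,g\ra\equiv-r(p-1)/2$ modulo $\Z$. This proves the statements on reflexivity.

Modulo $N'_F$ we have $g\equiv\frac1p\sum(x-x_s)e_{s,x}$. So in the basis of $\sigma$, the coordinates of any vector of $N_F\setminus N'_F$ have, in each block, the fractional parts $1/p,\ldots,(p-1)/p$ in some order. No such vector lies in a proper face of $\sigma$. Thus the proper faces are unimodular for $N_F$, and $N_F^{(1)}\subset N'_F$. If such a vector lies in $\sigma$, then its coordinate sum is at least $d/2>1$, so it is not in $\Delta_F^*$.
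\end{proof}

For a marked polytope of order $p$ we define the lattice
\[ L=\{z\in N_\Q:\ \la v,z\ra\in\Z\text{ for all vertices }v,\ \ \la u,z\ra\in p\Z\text{ for all edge vectors }u\}. \]
By (\ref{edge}), $L\cap N=N'$. We call the marked polytope {\em saturated} if $L=N'$. In general each edge vector $u$ stays integral and primitive on $N+L$, and the kernel of $u$ modulo $p$ there is $L$. Hence $(\Delta,N+L,L)$ is a saturated marked polytope of order $p$.

\begin{theorem}\label{sat}
Let $(\Delta,N,N')$ be a saturated marked polytope of order $p$, with a fine adapted fan $\Sigma$. Then $(\Delta^*,N,N',\Sigma)\cong(\Delta_F^*,N_F,N'_F,\Sigma_F)$ for some $p$-forest $F$.
\end{theorem}

\begin{proof}
We use induction on the dimension.

{\em Step 1: all $m_i$ equal $p$.} Suppose that $m=m_{i_0}=\max m_i>p$. Any ball of (\ref{part}) which meets $a_{\tau,i_0}+(m/p)\Z_p$ has modulus $m$, since otherwise it would contain the ball with index $i_0$. Therefore
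\[ S=\{i\in I:a_{\tau,i}\equiv a_{\tau,i_0}\bmod m/p\} \]
has $p$ elements, all with $m_i=m$. In particular $S\neq I$. By (\ref{len}) and \ref{shape}, $S$ does not depend on $\tau$.

Put $z=\frac1p\sum_{i\in S}e_i$. Then $\la v_{\tau,i},z\ra$ equals $m/p-1$ for $i\in S$ and $-1$ otherwise. So $z$ is constant on all edges except the vertical ones with $i\in S$, $j\notin S$. Such an edge has length a power of $p$ smaller than $m/p$, so its edge vector takes a value in $p\Z$ on $z$. By saturation $z\in N'$. But $z$ is the barycentre of $p$ generators of a cone of $\Sigma$, which contradicts fineness.

Thus $|I|=p$ and $\sum_Ie_i=0$. By (\ref{len}), each $v_{\tau,j}-v_{\tau,i}$ is an edge vector. Its value on $z\in N_\R$ is $p$ times the $e_j$-coordinate of $z$ in the basis of $\sigma_{\tau,i}$. So (\ref{edge}) gives
\begin{equation}\label{split}
N'=\bigoplus_{j\in I\setminus\{i\}}\Z e_j\ \oplus\ (N'\cap{\rm span}\,\tau).
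\end{equation}

{\em Step 2: if $\bar\Delta$ is not a point, then $\bar\Sigma$ is fine and $\bar\Delta$ is saturated.} A point of $\bar N'\cap\partial\bar\Delta^*$ lifts to a convex combination of the generators in some $\tau$. The lift lies in $N'$ by (\ref{split}), so it is a generator. Thus $\bar\Sigma$ is fine.

Let $\bar z$ belong to the lattice $L$ of $\bar\Delta$. Lift it to $z\in{\rm span}\,\tau_0$ for some $\tau_0$. Then $\la v_{\tau_0,i},z\ra=\la w_{\tau_0},\bar z\ra$ is an integer independent of $i$. By \ref{ray}(c), horizontal edge vectors take values in $p\Z$ on $z$. Moving along horizontal edges, we see that the values of $z$ at all vertices are integers congruent modulo $p$. The vertical edges have length one, so $z\in L=N'$.

{\em Step 3: the relations.} By induction $\bar\Delta$ comes from a forest, which we take to be empty if $\bar\Delta$ is a point. Number its nodes $2,\ldots,r$, and denote its data by $\bar e_{s,x},\bar f_s,\bar g$. Let $e_{s,x}$ be the generator of $\Sigma$ over $\bar e_{s,x}$. Let $\tilde f_s$ be the generator over $\bar f_s$, or $0$ if $\bar f_s=0$. Choose $g\in N\setminus N'$ over $\bar g$. By (\ref{split}) there are integers $c_{s,i},t_i$ with
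\[ \sum_xe_{s,x}=p\tilde f_s+\sum_{i\in I}c_{s,i}e_i,\qquad pg=\sum_{s\geq2,\,x}x\,e_{s,x}+\sum_{i\in I}t_ie_i. \]
Let $x_2,\ldots,x_r$ be arbitrary labels, and let $\tau$ omit the $e_{s,x_s}$. The edge vector $u=v_{\tau,i}-v_{\tau,j}$ vanishes on $\sum_{s,x}(x-x_s)e_{s,x}$. Hence
\[ 0\not\equiv\la u,g\ra\equiv t_i-t_j+\sum_{s\geq2}x_s(c_{s,i}-c_{s,j})\pmod p. \]
As the $x_s$ are arbitrary, $c_{s,i}\equiv c_{s,j}$ and $t_i\not\equiv t_j$ for all $i\neq j$.

We rename $e_i$ as $e_{1,x}$, where $x\equiv t_i$, and put $f_1=0$. Then $g$ has the required form modulo $N'$. For $s\geq2$ the barycentre $f_s=\frac1p\sum_xe_{s,x}$ lies in $N'\cap\Delta^*$, so it is $0$ or a generator. It maps to $\bar f_s$, so it equals $\tilde f_s$ or belongs to the first block. We obtain a forest $F$ and, by (\ref{split}), a surjection $N'_F\to N'$ of lattices of equal rank. This is the required isomorphism.
\end{proof}

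Our main result on fundamental groups now follows.

\begin{theorem}\label{main-pi}
Let $\Delta$ be a reflexive polytope of dimension $d\geq4$.
\begin{enumerate}
\item[(a)] The group $\pi_1(\Delta)$ is trivial or has prime order. A prime $p$ occurs in dimension $d$ if and only if $d$ is even and $(p-1)\mid d$.
\item[(b)] For such $p$ and $d$, the pairs $(\Delta^*,N)$ with $\pi_1(\Delta)\cong\Z/p$ are exactly the following: $\Delta^*=\Delta_F^*$ for a $p$-forest $F$ with $d/(p-1)$ nodes, and $N\subset N_F$ is a sublattice which contains the vertices of $\Delta_F^*$ and is not contained in $N'_F$.
\item[(c)] Such a polytope is resolvable if and only if $N=N_F$. The isomorphism classes of the resolvable ones correspond bijectively to the equivalence classes of $p$-forests with $d/(p-1)$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\pi_1(\Delta)\neq0$. By \ref{cover} its order is a prime $p$. Applying \ref{sat} to $(\Delta,N+L,L)$, we get $\Delta^*=\Delta_F^*$, $N\subset N_F$ and $N^{(1)}=N\cap N'_F$. So $d=r(p-1)$, which is even for odd $p$. For $p=2$, the lattice $N$ meets $g+N'_F$ and the vertices of $\Delta$ are integral on $N$. So $d$ is even by \ref{forest}.

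Conversely, by \ref{forest} every pair in (b) is reflexive and has $N^{(1)}\subset N\cap N'_F\neq N$. Its fundamental group has prime order and maps onto $\Z/p$. This proves (a) and (b).

If $N=N_F$, then $\Delta$ is resolvable by \ref{forest}. Assume conversely that $\Delta$ is resolvable. Then $N^{(1)}$ is generated by lattice points of $\Delta^*$, hence by those $e_{s,x}$ which lie in $N$. Take $y\in N\setminus N'_F$ and write $py$ in terms of them. The coefficients satisfy (\ref{code}) with $c\not\equiv0$. So $N$ contains at least $p-1$ elements of each block. By (\ref{rel}) and induction on $s$ it contains all of them. Thus $N=N_F$.

Equivalent forests give isomorphic pairs by (\ref{code}). Conversely, an isomorphism between two pairs $(\Delta_F^*,N_F)$ matches their non-zero lattice points $e_{s,x}$, and hence the lattices $N'_F$. By (\ref{code}), the blocks are the only $p$-element subsets with sum in $pN'_F$. So the isomorphism respects the blocks and their barycentres $f_s$. Again by (\ref{code}), it changes the labels by maps $x\mapsto cx+b_s$ with a common $c$.
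\end{proof}

It remains to count. A $2$-forest is a multiset of trees. A tree with $r$ nodes is an unordered pair of possibly empty forests with $r-1$ nodes in total. For $r=1,\ldots,6$ this gives $1,1,3,7,21,60$ trees and $1,2,5,13,37,111$ forests. For $p=3$ and $r=1,2,3$ there are $1,1,3$ trees and $1,2,5$ forests. The numbers of resolvable polytopes with $\pi_1\cong\Z/p$ therefore begin as follows.

\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}\hline\hline
$\dim X$&$p=2$&$p=3$&$p=5$&$p=7$&total\\\hline
3&13&2&1&0&16\\
4&0&0&0&0&0\\
5&111&5&0&1&117\\\hline\hline
\end{tabular}
\end{center}

\begin{rem}
Our $2$-forests are the signed rooted forests of Higashitani and Kurimoto \cite{HK}. Their equivalence classes were enumerated by Cho, Lee, Masuda and Park \cite{CLMP}. In those papers they describe Fano Bott manifolds, whose relations have $f_s$ in place of $2f_s$ in (\ref{rel}).
\end{rem}

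\section{The Brauer group of Calabi-Yau hypersurfaces}

Let $\Delta$ be reflexive of dimension $d\geq4$, and let $n>1$ divide $|B(\Delta)|$. By (\ref{crit}), the lattice $N'=N_\theta+nN$ is the same for all $2$-faces $\theta$, and $N/N'\cong(\Z/n)^2$. Let $\Sigma$ be an adapted fan generated by the vertices of $\Delta^*$. All of them lie in $N'$.

\begin{lemma}\label{pack}
Let $\sigma\in\Sigma$ have generators $e_1,\ldots,e_d$. Let $\sigma_k$ be its neighbour across the wall opposite to $e_k$, and put $m_k=\la v_{\sigma_k}-v_\sigma,e_k\ra\geq0$. Then $n\mid m_k$, and for each prime $p\mid n$
\[ \sum_{m_k\neq0}|m_k/n|_p\leq p+1. \]
\end{lemma}

\begin{proof}
We consider only indices with $m_k\neq0$. Then $v_{\sigma_k}-v_\sigma$ is a multiple of an edge vector $u_k$, which vanishes on $e_j$ for $j\neq k$. The function $e_k/n$ is integral on $M_\theta$ for every $2$-face $\theta$. Hence $n\mid m_k$.

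A basis of $N/N'$ lifts to a map $\phi:M\to\Z^2$. It induces an isomorphism $M_\theta\otimes\Z_p\cong\Z_p^2$ for every $2$-face $\theta$. In particular $\phi(u_k)$ is primitive in $\Z_p^2$.

For $j\neq k$, the face on which the other $d-2$ generators of $\sigma$ equal $-1$ is a $2$-face $\theta$ with $u_j,u_k\in M_\theta$. The index of $\Z u_j+\Z u_k$ in $M_\theta$ divides $\la u_k,e_k\ra/n$, which divides $m_k/n$. By symmetry,
\[ |\det(\phi(u_j),\phi(u_k))|_p\geq\max(|m_j/n|_p,|m_k/n|_p). \]
It follows that the sets
\[ U_k=\{w\in\Z_p^2\setminus p\Z_p^2:\ |\det(w,\phi(u_k))|_p<|m_k/n|_p\} \]
are disjoint: a common element, taken as the first vector of a basis, would violate this inequality. The set $U_k$ has measure $(p-1)p^{-2}|m_k/n|_p$. The set $\Z_p^2\setminus p\Z_p^2$ has measure $(p^2-1)p^{-2}$.
\end{proof}

\begin{theorem}\label{br-prime}
For every reflexive polytope of dimension $d\geq4$, the group $B(\Delta)$ is trivial or has prime order $p\leq d+1$.
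\end{theorem}

\begin{proof}
Let $n=|B(\Delta)|>1$, and let $p$ be its smallest prime factor. Apply \ref{pack} to a cone $\sigma_{\tau,j}$ of \ref{ray}. For $i\in I\setminus\{j\}$ the two meanings of $m_i$ agree. Varying $j$, we see that $n\mid m_i$ for all $i\in I$. Since $\sum1/m_i\geq1$, this gives $n\leq|I|\leq d+1$. Moreover
\[ p+1\geq\sum_{i\neq j}\frac n{m_i}\geq n-\frac n{m_j}\geq n-1. \]

If $n$ is composite, then $p^2\leq n\leq p+2$. So $n=4$, and equality holds throughout for all $\tau$ and $j$. Then all $m_j=4$ and $\sum1/m_i=1$, so $|I|=4$. No other generator can contribute to the sum in \ref{pack}. Hence $\Delta$ has no horizontal edges and $\bar\Delta$ is a point. This gives $d=3$, a contradiction.
\end{proof}

\begin{rem}\label{parabola}
The bound is attained for every prime $p=d+1\geq5$. Let $N'$ be generated by $e_0,\ldots,e_{p-1}$ with $\sum e_x=0$. Put $\Delta^*=\conv\{e_x\}$ and
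\[ N=N'+\Z\,\tfrac1p\textstyle\sum x\,e_x+\Z\,\tfrac1p\sum x^2e_x. \]
Since $\sum x\equiv\sum x^2\equiv0$ modulo $p$, this simplex is reflexive for $N$. A non-zero polynomial of degree at most $2$ has at most two zeros in $\F_p$. So a vector of $N$ in the span of $p-3$ of the $e_x$ lies in $N'$. Hence $N^{(2)}=N'$ and $B(\Delta)\cong\Z/p$.
\end{rem}

Resolvability enters only through the following observation.

\begin{lemma}\label{zE}
If $\Delta$ is resolvable, then for each edge $E$ the dual face $E^*$ contains a lattice point $z_E\notin N'$. As a function on $\Delta$, it is not constant on any $2$-face. It equals $-1$ on $E$ and is non-negative at all other vertices.
\end{lemma}

\begin{proof}
The vertices of a maximal simplex of the triangulation of $E^*$ generate $N_E$. They cannot all lie in $N'$, because $N/N_E$ is cyclic and $N/N'$ is not. A lattice vector constant on a $2$-face lies in $N'$. So the face on which $z_E=-1$ is $E$ itself.
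\end{proof}

\begin{theorem}\label{br-zero}
If $\Delta$ is resolvable and $d\geq5$, then $B(\Delta)=0$. In other words, $H^3(X,\Z)$ is torsion-free.
\end{theorem}

\begin{proof}
Suppose that a prime $n=p$ divides $|B(\Delta)|$. Choose weights $\lambda_v>0$ on the vertices of $\Delta$ with
\begin{equation}\label{weights}
\sum\lambda_v=1,\qquad\sum\lambda_vv=0.
\end{equation}
The weight $\lambda(E)$ of an edge is the sum of the weights of its ends. Edges of least weight will be called {\em minimal}. Let $E$ be minimal. By (\ref{weights}),
\begin{equation}\label{balance}
\sum_{v\notin E}\lambda_v\la v,z_E\ra=\lambda(E).
\end{equation}

Any two vertices of a $k$-polytope, $k\geq2$, are avoided by some $(k-2)$-face. Let $G$ be a $k$-face of $\Delta$ disjoint from $E$. On $G$ we have $z_E\geq0$. The zero set is a face of dimension at most $1$, so it has at most two vertices. Hence $z_E\geq1$ on some $(k-2)$-face of $G$.

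If $k\geq4$, this face contains an edge and a further vertex. That contradicts (\ref{balance}) and the minimality of $E$. As we can take $k=d-2$, the theorem follows for $d\geq6$.

Now let $d=5$. The cases $k=4$ and $k=3$ give two facts, valid for every choice of the weights.
\begin{enumerate}
\item[(i)] A minimal edge meets every facet.
\item[(ii)] For each minimal edge $E$ there is a minimal edge $E'$ disjoint from $E$, such that $z_E=1$ on $E'$ and $z_E=0$ at all vertices outside $E\cup E'$.
\end{enumerate}

\noindent
Case 1: $\Delta$ is not a simplex. Call a vertex an {\em apex} if all other vertices lie in one facet, or equivalently if it occurs in no affine dependence of the vertices. The weight of an apex is determined by (\ref{weights}). So, by compactness, we can choose positive weights which maximize the least weight $\mu$ of a non-apex. Let $Q$ be the set of non-apexes of weight $\mu$.

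By maximality, no affine dependence has positive coefficients at all points of $Q$. By Gordan's theorem of the alternative, some non-zero, non-negative function on the vertices with support in $Q$ is orthogonal to all affine dependences. It is the restriction of an affine function. So there is a facet $G$ containing all vertices not in $Q$.

Since $Q$ contains no apex, at least two vertices lie outside $G$. The vertices outside a facet span a connected subgraph of the graph of $\Delta$. Thus some edge of weight $2\mu$ is disjoint from $G$. By (i), minimal edges have weight $\kappa<2\mu$.

Take $E$ and $E'$ as in (ii). The lighter end of each has weight at most $\kappa/2<\mu$, so it is an apex. These two apexes span an edge, whose weight is at least $\kappa$. Hence all four vertices of $E\cup E'$ have weight $\kappa/2$, and all are apexes. Then $\Delta$ is a fourfold pyramid over a segment, and so a simplex. This is a contradiction.

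\medskip
\noindent
Case 2: $\Delta$ is a simplex with vertices $v_1,\ldots,v_6$. Let $e_i$ be the vertex of $\Delta^*$ dual to the facet opposite to $v_i$, and put $m_i=\la v_i,e_i\ra+1$. Then $\lambda_{v_i}=1/m_i$. All pairs of vertices span edges. So by (ii) the least vertex weight is attained at least four times.

Suppose that it is attained at least five times. Then $5/m+1/m'=1$ for the corresponding integers $m,m'$, that is, $(m-5)(m'-1)=5$. So $(m,m')=(6,6)$ or $(10,2)$. As $p$ divides all $m_i$, we get $p\leq3$ and $|m_i/p|_p=1$. Now \ref{pack} gives $5\leq p+1$, which is false.

So the least weight is attained at exactly four vertices, say $v_1,\ldots,v_4$. By (ii), the functions $z_2,z_3,z_4$ of the edges $v_1v_2,v_1v_3,v_1v_4$ take the values
\[ (-1,-1,1,1,0,0),\qquad(-1,1,-1,1,0,0),\qquad(-1,1,1,-1,0,0). \]
Then $z_2+z_3$ is constant on the triangle $v_2v_5v_6$, and $z_2+z_3+z_4$ is constant on the triangle $v_2v_3v_4$. Both sums lie in $N'$. Hence $z_4\in N'$, a contradiction.
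\end{proof}

\section{The torsion of Calabi-Yau 3-folds and 4-folds}\label{low}

We first recover the main theorem of \cite{BK}.

\begin{coro}
For $d=4$ one has $B(\Delta)\cong\pi_1(\Delta^*)$. Exactly $32$ reflexive $4$-polytopes give torsion in $H^*(X,\Z)$. They are the $16$ polytopes $\Delta_F$, with $\pi_1$ of order $2$, $3$ or $5$ and $B=0$, and their duals.
\end{coro}

\begin{proof}
By Poincar\'e duality, $\pi_1$ and $B$ determine all the torsion of a $3$-fold. In view of \ref{dual} and \ref{main-pi}, it remains to check that $B(\Delta_F)=0$. Otherwise \ref{zE} gives a different non-zero lattice point of $\Delta_F^*$ for each edge. There are at least $10$ edges, but only $rp\leq8$ such points.
\end{proof}

For a cone $\sigma$ of the fan defining $X$, let $Z_\sigma$ be the intersection of $X$ with the corresponding torus orbit.

\begin{theorem}
Let $\Delta$ be resolvable and $d=5$. Then $X$ is simply connected, and $H^i(X,\Z)$ is torsion-free for $i\neq4,5$. The group $\Tors\,H^5(X,\Z)$ is dual to
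\[ \Tors\,H^4(X,\Z)\cong\Tors\,{\rm Coker}\Big(\bigoplus_{\dim\sigma=1}H^1(Z_\sigma,\Z)\xrightarrow{\rm res}\bigoplus_{\dim\sigma=2}H^0(Z_\sigma,\Z)\Big). \]
In particular, all torsion classes in $H^4(X,\Z)$ are algebraic.
\end{theorem}

\begin{proof}
By \ref{main-pi}, \ref{br-zero} and Poincar\'e duality, only the formula needs proof. We use the spectral sequence of the stratification,
\[ E_1^{c,q}=\bigoplus_{\dim\sigma=c}H^{q-c}(Z_\sigma,\Z)\Rightarrow H^{c+q}(X,\Z), \]
whose first differential is the residue.

A non-empty $Z_\sigma$ is the product of a torus with a nondegenerate hypersurface in a torus of dimension $k$. Here $k$ is the dimension of the face of $\Delta$ corresponding to $\sigma$. By Oka's theorem (see \cite[1.1--1.3]{BK}), restriction of cohomology to this hypersurface is bijective in degrees below $k-1$ and injective in degree $k-1$, for any coefficients. As the hypersurface is affine of dimension $k-1$, all $E_1^{c,q}$ are free. Also $E_1^{0,3}=\Lambda^3M$.

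Let $p$ be a prime, and let $\omega\in\Lambda^3M\otimes\F_p$ have zero residues. By the injectivity just quoted, its contraction with every generator having $k\geq3$ vanishes. These generators span $N^{(3)}$, so $\omega$ factors through $C_3(\Delta)$. By \ref{dual} this group is isomorphic to $\pi_1(\Delta^*)$. The latter is trivial by \ref{main-pi}(a), whether or not $\Delta^*$ is resolvable.

So $E_1^{0,3}\to E_1^{1,3}$ is injective with free cokernel. It follows that $E_\infty^{1,3}$ is free and $E_\infty^{2,2}=E_2^{2,2}$. The group $E_\infty^{0,4}$ is free as well. Hence the torsion of $H^4(X,\Z)$ is that of $E_2^{2,2}$.
\end{proof}

We end with an example in which this torsion is non-zero. Let $F$ be the $3$-forest consisting of two roots, which defines $(\PP^2\times\PP^2)/\mu_3$. For $N=N_F\oplus\Z$ consider the dual reflexive polytopes
\[ \Delta^*=\conv\big((0,1),\ 2\Delta_F^*\times\{-1\}\big),\qquad\Delta=\conv\big((0,1),\ \Delta_F\times\{-1\}\big). \]

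\begin{theorem}
This polytope $\Delta$ is resolvable, and $H^4(X,\Z)$ contains an element of order $3$.
\end{theorem}

\begin{proof}
Every $3$-face of $\Delta^*$ is twice a unimodular simplex, except for the nine faces $2T$, where $T=\conv(a,a',b,b')$ is a facet of $\Delta_F^*$. Such a face has normalized volume $24$. With a suitable order of the vertices, its interior lattice points are
\[ q=\tfrac13(a+2a'+b+2b'),\qquad q'=\tfrac13(2a+a'+2b+b'). \]

Give the lattice points of the $3$-skeleton of $\Delta^*$ the heights $\omega_0+\varepsilon\omega_1+\varepsilon^2\omega_2$, with $\varepsilon>0$ small. Here $\omega_0$ is $-1$ at the points $q,q'$ and $0$ elsewhere, $\omega_1$ is $1$ at the vertices and $0$ elsewhere, and $\omega_2$ is generic. The induced triangulation of $\partial\Delta^*$ defines a projective fan.

On twice a unimodular tetrahedron, $\omega_1$ cuts off the four corners and $\omega_2$ divides the remaining octahedron into four tetrahedra. All eight are unimodular. On $2T$, the function $\omega_0$ gives four pyramids over the facets and four joins of $[q,q']$ with an edge. Then $\omega_1$ divides each pyramid into four tetrahedra and each join into two. These $24$ tetrahedra must be unimodular. So $\Delta$ is resolvable.

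The generator $e=(e_{1,0},0)$ is the midpoint of an edge of $\Delta^*$. The dual face defines the toric variety $(\PP^1\times\PP^2)/\mu_3$. The closure of $W$ meets it in a surface $S$, which is a free $\mu_3$-quotient of a smooth surface of bidegree $(3,3)$. Hence there is a class $\xi\in H^2(S,\Z)$ of order $3$.

Let $\iota:D\hookrightarrow X$ be the smooth divisor corresponding to $e$. It has a morphism $\pi:D\to S$ with general fibre $\PP^1$. By adjunction, $D$ has degree $-2$ on this fibre. The projection formula gives
\[ \pi_*\iota^*(\iota_*\pi^*\xi)=\xi\cdot\pi_*(\iota^*[D])=-2\xi\neq0. \]
Thus $\iota_*\pi^*\xi\in H^4(X,\Z)$ has order $3$.
\end{proof}

\end{document}
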